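# Integral points on certain Châtelet surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an unconditional integral Hasse principle for a family of Châtelet surfaces
$$y^2-az^2=f(x),$$
integrality being taken with respect to the fibre at infinity. Here $a$ is any non-square integer, and $f$ is a monic irreducible quartic whose root field has a quadratic subfield in which no prime factor of $2a$ splits. The result follows from a strong approximation theorem, which also covers products of two irreducible quadratics. The proof removes the denominator of a rational point by means of a unit of a real quadratic field.

**Contents**

1. Introduction
2. Strong approximation and units of large order
3. Properties of the sets $\mathcal P(X)$
4. Proof of Theorem 2.2
5. Proof of Theorem 2.1
6. Proof of Theorem 1.1 and its corollaries

## 1. Introduction

Let $a$ be a non-square integer and $f\in\mathbb Z[x]$ a separable quartic. The Châtelet surface $S_{a,f}$ is the conic bundle over $\mathbb P^1$ with affine equation $y^2-az^2=f(x)$. Its rational points are well understood. Colliot-Thélène, Sansuc and Swinnerton-Dyer [5] proved that they are dense in the Brauer–Manin set. Manin's conjecture for $a=-1$ was established in a series of papers beginning with [2], including [3] and ending with Destagnol [8]. Woo [19] has since treated every $a$.

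These counting results depend on sums over the values of a binary quartic form, whose two variables provide just enough averaging. If $x$ is required to be an integer, one variable is lost. There remain $X$ values of size $X^4$, far too few for the sieve, and even the existence of a point becomes a problem. In degree 2 one can use the theory of ternary quadratic forms [6], as Hooley [14] also did for three shifted sums of two squares. Derenthal and Wei [7] treated quadratic polynomials represented by quartic norms. In higher degree, Berg [1] has studied the obstructions, while the local-global theorems of Gundlach [10] and Mitankin [15] assume Schinzel's hypothesis.

The aim of this article is an unconditional local-global principle in degree 4. For a $\mathbb Q$-algebra $A$, write
$$\mathcal N(A)=A^\times\cap\{y^2-az^2 : y,z\in A\}.$$

**Theorem 1.1.** *Let $f\in\mathbb Z[x]$ be a monic irreducible quartic. Suppose that $\mathbb Q[x]/(f)$ contains a quadratic field in which no prime factor of $2a$ splits. The following are equivalent.*

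i) *For each $p\mid 2a$ there is $x_p\in\mathbb Z_p$ with $f(x_p)\in\mathcal N(\mathbb Q_p)$.*

ii) *There are infinitely many $n\in\mathbb Z$ with $f(n)\in\mathcal N(\mathbb Q)$.*

*In particular, when $a=-1$, the equation $y^2+z^2=f(x)$ has infinitely many solutions in $\mathbb Z^3$ as soon as it has one in $\mathbb Z_2^3$.*

The approximation theorem behind this statement has two further consequences.

**Corollary 1.2.** *Let $f_1,f_2\in\mathbb Z[x]$ be distinct monic irreducible quadratics. Suppose that for each $p\mid 2a$ there is $x_p\in\mathbb Z_p$ with $f_1(x_p),f_2(x_p)\in\mathcal N(\mathbb Q_p)$. Then $f_1(n)$ and $f_2(n)$ are both norms from $\mathbb Q(\sqrt a)$ for infinitely many integers $n$.*

**Corollary 1.3.** *Let $n$ be an integer with $n\not\equiv7\pmod{16}$ and $n\not\equiv28\pmod{32}$. Then $n=y^2+z^2-x^4$ is soluble in integers if and only if $n\not\equiv6\pmod 8$ and $n\not\equiv11\pmod{16}$.*

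*Remark.* These results fall short of a full integral analogue of [5]. The method does not reach the Galois groups $A_4$ and $S_4$, nor a general leading coefficient. When a prime factor of $2a$ splits in the quadratic subfield, it needs a local condition stronger than i), which is why Corollary 1.3 leaves three classes modulo 32 undecided. It gives no asymptotic formula.

The method is as follows. We construct a one-parameter family of Pell conics, all attached to the same real quadratic field $K$, and a rational curve that crosses them. Along this curve the denominator of $x$ divides the value of a binary quadratic form. We choose a point at which this value is a product of primes modulo which a unit of $K$ has almost maximal order. A suitable power of the unit then carries the point to an integral one.

Several ingredients are borrowed. The substitution of Section 5.1 is a form of Hooley's [14]. Pell conics are a standard source of integral points; see Harpaz [12]. Primitive roots were used to solve Diophantine problems by Cooke and Weinberger [4], under the generalised Riemann hypothesis. We avoid that hypothesis by letting $K$ vary and using the pigeonhole argument of Gupta and Murty [11], refined by Heath-Brown [13] and adapted to units by Narkiewicz [17].

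## 2. Strong approximation and units of large order

Let $e$ be a squarefree integer, possibly $1$, and let $E=\mathbb Q[T]/(T^2-e)$. Thus $E$ is a quadratic field or $\mathbb Q\times\mathbb Q$. We write $\sqrt e$ for the class of $T$ and $w\mapsto w'$ for the conjugation, and we put
$$\operatorname{Nm}w=ww',\qquad \lambda(u+v\sqrt e)=v,\qquad E_p=E\otimes\mathbb Q_p.$$
Consider
$$g(x)=(x-c)^2-\Delta\in E[x],$$
subject to the following hypotheses, denoted **(H)**:

i) in each field factor of $E$, the element $\Delta$ is not a square;

ii) the polynomial $f=gg'\in\mathbb Q[x]$ is separable.

**Theorem 2.1.** *Assume* **(H)**. *For each prime $p$, let $x_p\in\mathbb Z_p$ satisfy $g(x_p)\in\mathcal N(E_p)$. Given a finite set of primes, there are infinitely many integers $n$ with $g(n)\in\mathcal N(E)$ which are as close as desired to $x_p$ at each prime of this set.*

To state the analytic input, fix a finite Galois extension $M/\mathbb Q$ containing $\sqrt a$. Let $M_0$ be a positive multiple of $840$ and of the primes ramified in $M$, such that $\mathbb Q(\zeta_{M_0})$ contains the maximal abelian subfield of $M$. A *datum* is a quadruple $(K,\varepsilon,k,Q)$ satisfying the following conditions.

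* **(D1)** $K$ is a real quadratic field, $\varepsilon>1$ is a unit of $K$ of norm $1$, and $k$ is a positive multiple of $2a$.
* **(D2)** $Q=Au^2+Buv+Cv^2$ is an integral form in which $A$ is a positive square prime to $B$. Its discriminant $D$ satisfies $\sqrt D\notin M$.
* **(D3)** Some prime $p_0\equiv1\pmod{M_0}$ is inert in $K$ and satisfies $\left(\frac D{p_0}\right)=1$.

To a datum we attach the form
$$N(u,v)=u^2-ak^2v^2.$$
Since $N$ splits over $M$ and $Q$ does not, their resultant is nonzero.

**Theorem 2.2.** *Every infinite sequence of data with pairwise distinct fields $K$ contains a datum with the following property. There are coprime integers $u,v$ such that $Q(u,v)=\ell_0\cdots\ell_t$ is a product of distinct primes, with $t\geqslant 0$, and:*

a) *each $\ell_i$ is congruent to $1$ modulo $4$, splits completely in $M$, is inert in $K$, and does not divide $kN(u,v)$;*

b) *the order of $\varepsilon^2$ modulo $\ell_i$ is $(\ell_i+1)/2$;*

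c) *the integers $(\ell_i+1)/2$ are pairwise coprime, and are prime to $p(p^2-1)$ for every prime $p\mid kN(u,v)$.*

## 3. Properties of the sets $\mathcal P(X)$

Put $m=9[M:\mathbb Q]$ and $\delta=1/m$. Let $\mathcal P(X)$ be the set of primes $\ell\leqslant X$ with $\ell\equiv1\pmod{M_0}$ such that all prime factors of $(\ell+1)/2$ are at least $X^\delta$. An upper bound sieve gives
$$\#\mathcal P(X)\leqslant C_0X/(\log X)^2, \tag{3.1}$$
where $C_0$ depends only on $m$.

If $\ell$ is inert in $K$, then $\varepsilon^{\ell+1}\equiv1\pmod\ell$. We call $\ell\in\mathcal P(X)$ *bad* for a datum if it is inert in $K$ and the order of $\varepsilon^2$ modulo $\ell$ is less than $(\ell+1)/2$.

**Lemma 3.1.** *Fix $r$ data with distinct fields. Apart from $O(X^{1-\delta^2})$ exceptions, each prime of $\mathcal P(X)$ is bad for at most $m^2$ of them.*

*Proof.* Let $\varepsilon_1,\dots,\varepsilon_r$ be the units. They are multiplicatively independent, because the Galois group of the compositum acts on them through distinct quadratic characters.

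If $\ell$ is bad for the $j$-th datum, then $\varepsilon_j^{(\ell+1)/q}\equiv1\pmod\ell$ for some prime $q\mid(\ell+1)/2$. There are at most $m$ such primes $q$. So if $\ell$ is bad for more than $m^2$ data, the same $q$ serves for a set $I$ of $m$ indices.

Modulo a prime of the compositum above $\ell$, the units $\varepsilon_j$ with $j\in I$ then generate a group of order at most $2X^{1-\delta}$. Put $L=\lceil(2X^{1-\delta})^{\delta}\rceil$. By the pigeonhole principle, $\ell$ divides the norm of $\prod_{j\in I}\varepsilon_j^{n_j}-1$ for some nonzero vector with $|n_j|\leqslant L$. This norm is a nonzero integer of size $\exp(O(L))$, so it has $O(L)$ prime factors. The number of possible $\ell$ is therefore $O(L^{m+1})=O(X^{1-\delta^2})$. $\square$

Now fix one datum. Let $\mathcal C$ be the group of proper classes of primitive forms of discriminant $D$, taken positive definite if $D<0$. Put $W=M_0|D|\operatorname{disc}K$, and let $\chi_D,\chi_K$ be the quadratic characters attached to $D$ and $K$. Set
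$$\mathcal A_0=\{\alpha\in(\mathbb Z/W\mathbb Z)^\times:\alpha\equiv1\ (\mathrm{mod}\ M_0)\},\qquad \mathcal A=\{\alpha\in\mathcal A_0:\chi_D(\alpha)=1\}.$$
Genus theory gives a homomorphism $\operatorname{gen}:\mathcal A\to\mathcal C/\mathcal C^2$, sending $\alpha$ to the genus that represents the primes congruent to $\alpha$. Let $\mathcal G$ be the union of the genera $\operatorname{gen}(\alpha)$. It is a subgroup of $\mathcal C$ containing $\mathcal C^2$.

We shall use the theorem of Murty and Murty [16] in the following form. Let $F/\mathbb Q$ be Galois, and let $\mathcal K$ be a conjugacy class of its Galois group that meets an abelian subgroup of index $d$. Let $\pi_{\mathcal K}(X;q,b)$ count the primes up to $X$ with Frobenius class $\mathcal K$ which are congruent to $b$ modulo $q$. Then, for $\theta<1/\max(2,d-2)$ and every $A>0$,
$$\sum_{\substack{q\leqslant X^\theta\\(q,\operatorname{disc}F)=1}}\max_{(b,q)=1}\left|\pi_{\mathcal K}(X;q,b)-\frac{\#\mathcal K}{[F:\mathbb Q]}\frac{\pi(X)}{\varphi(q)}\right|\ll\frac X{(\log X)^A}. \tag{3.2}$$

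**Lemma 3.2.** *There is $\kappa>0$, depending only on $M$ and $M_0$, with the following property. Let $\mathcal H$ be empty or a proper subgroup of $\mathcal G$, and let $X$ be large in terms of the datum. Then at least $\kappa X/(\log X)^2$ primes of $\mathcal P(X)$ split completely in $M$, are inert in $K$, and are represented by a class in $\mathcal G\smallsetminus\mathcal H$.*

*Proof.* We first choose residue classes. If $\mathcal H\not\supset\mathcal C^2$, put
$$\mathcal A_1=\{\alpha\in\mathcal A:\chi_K(\alpha)=-1\}.$$
If $\mathcal H\supset\mathcal C^2$, impose in addition $\psi(\alpha)=-1$, where $\psi$ is the composite of $\operatorname{gen}$ with a nontrivial character of $\mathcal G/\mathcal H$.

By (D3), $\chi_K$ is nontrivial on $\mathcal A$. As a group is never the union of two proper subgroups, $\mathcal A_1$ is nonempty. For $\alpha\in\mathcal A_1$, at least half the classes in $\operatorname{gen}(\alpha)$ lie outside $\mathcal H$.

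Let $\mathcal A_2$ consist of the $\alpha\in\mathcal A_1$ with $\alpha\not\equiv-1\pmod p$ for all $p\mid W$, $p\nmid M_0$. The set $\mathcal A_1$ is a coset of index $2^j\leqslant8$ in $\mathcal A_0$, cut out by quadratic Dirichlet characters. On $\mathcal A_0$, such a character is a product of Legendre symbols at primes $p\nmid M_0$, and these primes are at least $11$. If the product is nontrivial, its mean over the $\alpha\in\mathcal A_0$ that avoid $-1$ at all these primes has modulus at most $1/9$. Since $2^{-j}(1-(2^j-1)/9)\geqslant1/36$, we obtain
$$\#\mathcal A_2\geqslant\frac{\varphi(W)}{36\,\varphi(M_0)}\prod_{p\mid W,\ p\nmid M_0}\Big(1-\frac1{p-1}\Big). \tag{3.3}$$

Let $R$ be the ring class field of $\mathbb Q(\sqrt D)$ with group $\mathcal C$. We claim that $R\cap M(\zeta_W)$ is the genus field, that is, the fixed field of $\mathcal C^2$. It certainly contains the genus field. Conversely, $\operatorname{Gal}(M(\zeta_W)/M)$ is central in $\operatorname{Gal}(M(\zeta_W)/\mathbb Q)$, and by (D2) it contains an element that moves $\sqrt D$. Conjugation by this element inverts $\operatorname{Gal}(R\cap M(\zeta_W)/\mathbb Q(\sqrt D))$. That group therefore has exponent at most $2$, which proves the claim.

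Put $F=MR(\zeta_W)$. Then $[F:\mathbb Q]\leqslant[M:\mathbb Q]\,\varphi(W)\,\#\mathcal C^2$, and $F$ is unramified at the primes not dividing $W$. Given $\alpha\in\mathcal A_2$ and a class $\gamma\in\operatorname{gen}(\alpha)$, the claim provides $\sigma\in\operatorname{Gal}(F/M)$ acting as $\alpha$ on $\zeta_W$ and as $\gamma$ on $R$. The primes with Frobenius conjugate to $\sigma$ split completely in $M$, are congruent to $\alpha$ modulo $W$, and are represented by $\gamma$. For such a prime $\ell$, the integer $(\ell+1)/2$ is prime to $W$.

The element $\sigma$ lies in the abelian group $\operatorname{Gal}(F/M(\sqrt D))$, of index $2[M:\mathbb Q]$. Thus (3.2) holds with $\theta=3\delta$. Sift the numbers $\ell+1$ by the primes $p<X^\delta$, $p\nmid W$, using the linear sieve [9, Chapter 12] at level $X^{3\delta}$. Its lower bound function is positive at $3$. For large $X$, this leaves at least
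$$\frac{\kappa_1X}{[F:\mathbb Q](\log X)^2}\prod_{p\mid W,\ p>2}\Big(1-\frac1{p-1}\Big)^{-1}$$
primes, with $\kappa_1>0$ depending only on $m$.

Sum this over $\alpha\in\mathcal A_2$ and $\gamma\in\operatorname{gen}(\alpha)\smallsetminus\mathcal H$. Each prime is counted at most twice, and (3.3) gives the lemma. $\square$

## 4. Proof of Theorem 2.2

### 4.1. Choice of the datum and of the small primes

Fix $r>8m^2C_0/\kappa$ and consider the first $r$ data of the sequence. Implied constants may depend on these data. Let $X$ be large and put
$$Y=(\log X)^{5m}.$$

By Lemma 3.1 and (3.1), the numbers of bad primes in $\mathcal P(X)$, summed over the $r$ data, total at most $2m^2C_0X/(\log X)^2$. Hence fewer than $r/2$ of the data have more than $\frac12\kappa X/(\log X)^2$ bad primes. The same holds with $Y$ in place of $X$. We select a datum that is exceptional at neither scale, and put $h=\#\mathcal C$.

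Call a prime of $\mathcal P(X)$ *good* if it splits completely in $M$, is inert in $K$ and is not bad. Call a class in $\mathcal G$ *$X$-rich* if it represents at least $\kappa X/(2h(\log X)^2)$ good primes of $\mathcal P(X)$. By Lemma 3.2, there is an $X$-rich class, and there is one outside each proper subgroup of $\mathcal G$. So the $X$-rich classes generate $\mathcal G$. The same is true of the $Y$-rich classes.

Write $A=A_1^2$ in (D2). By Dirichlet composition, the class $[Q]$ is the square of the class of $A_1u^2+Buv+A_1Cv^2$, so $[Q]\in\mathcal G$. We may therefore write
$$[Q]=\gamma_0\gamma_1\cdots\gamma_t,\qquad 0\leqslant t\leqslant h,$$
with $\gamma_0$ an $X$-rich class and $\gamma_1,\dots,\gamma_t$ all $Y$-rich.

Choose successively good primes $\ell_1,\dots,\ell_t\in\mathcal P(Y)$, represented by $\gamma_1,\dots,\gamma_t$, such that the integers $\ell_i(\ell_i+1)/2$ are pairwise coprime. This is possible because these integers have $O(1)$ prime factors, all at least $Y^\delta$, so earlier choices exclude only $O(Y^{1-\delta})$ primes. Put
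$$n=\ell_1\cdots\ell_t\leqslant Y^h.$$

There are $\gg X/(\log X)^2$ good primes $\ell_0\in\mathcal P(X)$ represented by $\gamma_0$. For each of them, $Q$ represents the squarefree number $n\ell_0$, necessarily with $u,v$ coprime. Using the automorphs of $Q$ if $D>0$, we may arrange that
$$Q(u,v)=n\ell_0,\qquad |u|,|v|\leqslant\sqrt Z,\qquad |N(u,v)|\leqslant Z, \tag{4.1}$$
where $Z$ is a fixed multiple of $nX$.

Any common factor of $Q(u,v)$ and $N(u,v)$ divides the resultant. So, for large $X$, no $\ell_i$ divides $kN(u,v)$, and a) and b) hold. The prime factors of $(\ell_0+1)/2$ exceed $Y$, and all prime factors of the $(\ell_i+1)/2$ exceed $k+1$. Thus c) can fail only if there are primes $p,q$ with
$$p\mid N(u,v),\qquad q\ \Big|\ \prod_{i=0}^t\frac{\ell_i+1}2,\qquad p\equiv0,\pm1\pmod q. \tag{4.2}$$

### 4.2. Treatment of the exceptional pairs and end of the proof

The next lemma shows that some $\ell_0$ escapes (4.2), and so completes the proof of Theorem 2.2.

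**Lemma 4.1.** *The number of coprime pairs $(u,v)$ satisfying (4.1) for some $\ell_0\in\mathcal P(X)$ and (4.2) for some $p,q$ is $O(X/(\log X)^3)$.*

*Proof.* If $d\mid N(u,v)$, then $v$ is prime to $d$, and $(u,v)$ lies in one of the $O(\tau(d))$ lattices
$$\Lambda_{d,\rho}=\{(u,v):u\equiv\rho v\ (\mathrm{mod}\ d)\},\qquad\rho^2\equiv ak^2\pmod d.$$
On a nonzero vector of $\Lambda_{d,\rho}$, the form $N$ takes a nonzero value divisible by $d$. So both successive minima are $\asymp\sqrt d$. In particular, for $w$ prime to $d$, the number of points of $\Lambda_{d,\rho}$ in the box (4.1) and in a given class modulo $w$ is
$$\ll\frac Z{dw^2}+1. \tag{4.3}$$

*Case 1: $q\mid(\ell_i+1)/2$ for some $i\geqslant1$.* There are $O(1)$ such primes. They satisfy $(\log X)^5\leqslant q\leqslant Y$ and $q\nmid n$. The condition $n\mid Q(u,v)$ confines $(u,v)$ to $O(n)$ classes modulo $n$, and $n$ is prime to $N(u,v)$.

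By (4.3), the primes $p\leqslant\sqrt Z$ contribute
$$\ll\sum_{\substack{p\leqslant\sqrt Z\\p\equiv0,\pm1\ (q)}}\Big(\frac Z{pn}+n\Big)\ll\frac{X\log X}q+n\sqrt Z.$$

If $p>\sqrt Z$, put $d=|N(u,v)|/p\leqslant\sqrt Z$. We may suppose $q\nmid d$, since otherwise the pair has already been counted with $p=q$. Then $N(u,v)\equiv\pm d\pmod q$, which confines $(u,v)$ to $O(q)$ classes modulo $q$. These pairs contribute
$$\ll\sum_{d\leqslant\sqrt Z}\tau(d)\Big(\frac Z{dnq}+nq\Big)\ll\frac{X(\log X)^2}q+nq\sqrt Z\log X.$$
Both bounds are $O(X/(\log X)^3)$.

*Case 2: $q\mid(\ell_0+1)/2$.* Then $q\geqslant X^\delta$ and $q\mid Q(u,v)+n$.

Suppose first that $p\leqslant X^{1-\delta/2}$. Given $p$, there are $O(1)$ choices for $\rho$ and for $q\mid p(p^2-1)$. In a reduced basis of $\Lambda_{p,\rho}$ the coordinates of $(u,v)$ are $O(\sqrt{Z/p})$. In these coordinates $Q+n$ is a polynomial of degree at most $2$, and it is nonzero modulo $q$ because $q\nmid n$. The contribution is therefore
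$$\ll\sum_{p\leqslant X^{1-\delta/2}}\Big(\frac Z{pX^\delta}+\sqrt{\frac Zp}\Big)\ll X^{1-\delta/5}.$$

Suppose finally that $p>X^{1-\delta/2}$. Then $N(u,v)\equiv w\pmod q$ for some integer $w$ with $|w|\leqslant ZX^{\delta/2-1}$. Fix $w$. The resultant of $N-w$ and $Q+n$ with respect to $u$ is a quartic polynomial in $v$, whose leading coefficient is the resultant of $N$ and $Q$. Its zeros account for $O(\sqrt Z)$ pairs.

At any other $v$, its value is a nonzero integer of size $X^{O(1)}$ divisible by $q$. This leaves $O(1)$ choices for $q$, and then at most two classes for $u$ modulo $q$. Each $w$ thus contributes $O(ZX^{-\delta})$, and the total is $O(X^{1-\delta/5})$. $\square$

## 5. Proof of Theorem 2.1

Let $M$ be the splitting field of
$$(T^2-a)(T^2-e)(T^2-a\Delta)(T^2-a\Delta')\in\mathbb Q[T],$$
and take $M_0$ as in Section 2. Let $S$ be a finite set of primes containing the given set, the prime factors of $aeM_0$, and the primes at which $c$ is not integral or $\Delta$ is not a unit. Every $p\notin S$ is then at least $11$. For such $p$, write $\mathcal O_p=\mathbb Z_p[\sqrt e]$.

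For $p\in S$, let $U_p\subset\mathbb Z_p$ be an open neighbourhood of $x_p$ with $g(U_p)\subset\mathcal N(E_p)$. For $p\notin S$, put $U_p=\mathbb Z_p$. We must find infinitely many rational $x$ that lie in every $U_p$ and satisfy $g(x)\in\mathcal N(E)$.

### 5.1. Passage to Pell conics

The substitution $y=x-c-B$ turns $y^2-az^2=g(x)$ into
$$2B(x-c)=B^2-az^2+\Delta. \tag{5.1}$$
For $B\in E^\times$ this reads $x=\xi(B,z)$, where
$$\xi(B,z)=c+\frac{B^2-az^2+\Delta}{2B}.$$
By **(H)** i), $g(x)$ is invertible for every $x\in\mathbb Q$. So every rational value $x$ of $\xi$ satisfies $g(x)\in\mathcal N(E)$.

For $b\in E^\times$ and $s\in\mathbb Q^\times$, the element $\xi(sb,z)$ is rational if and only if
$$H_b(z)=G_b(s), \tag{5.2}$$
where
$$H_b(z)=a\lambda(z^2/b),\qquad G_b(s)=\lambda(b)s^2+2\lambda(c)s+\lambda(\Delta/b).$$
Here $H_b$ is a quadratic form on the plane $E$, of discriminant $4a^2/\operatorname{Nm}b$. The linear map $J(z)=bz'$ satisfies $J^2=\operatorname{Nm}b$, and for scalars $r_1,r_2$ we have
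$$H_b(r_1z+r_2Jz)=(r_1^2-r_2^2\operatorname{Nm}b)H_b(z). \tag{5.3}$$
Indeed, $\lambda(zz')=0$ and $\lambda(bz'^2)=-\operatorname{Nm}(b)\lambda(z^2/b)$. Thus the elements of norm $1$ in $\mathbb Q[J]$ act on the conic (5.2), whatever the value of $s$.

### 5.2. A rational point with square denominator

**Lemma 5.1.** *Let $p_0\notin S$ split completely in $M$. There are rational numbers $x_0$, of arbitrarily large absolute value, such that $g(x_0)\in\mathcal N(E)$, $x_0\in U_p$ for all $p\in S$, and the denominator of $x_0$ is a square divisible by $p_0$.*

*Proof.* Put $S'=S\cup\{p_0\}$. Let $V_p=U_p$ for $p\in S$, and let $V_{p_0}$ be the set of elements of valuation $-2$. Since $a$ is a square in $\mathbb Q_{p_0}$, we have $g(V_p)\subset\mathcal N(E_p)$ for all $p\in S'$. For each $p\in S'$ we can therefore choose $B_p,z_p\in E_p^\times$ with $\xi(B_p,z_p)\in V_p$.

*Step 1: choice of $b$.* For generic $b$, the quartic $G_b(\mu^2)$ is irreducible in $\mu$. To see this, set $B=b\mu^2$. Over $\overline{\mathbb Q}$, the zero locus of the quartic in the torus with coordinates $(b,b',\mu)$ becomes the product of $\mathbb G_m$ with the curve
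$$2c+B+\Delta/B=2c'+B'+\Delta'/B'.$$
This curve is a fibre product of two double covers of a line. Their branch loci correspond to the roots of $g$ and of $g'$, and are disjoint by **(H)** ii). So the curve is integral.

Hence the $b\in E$ for which $G_b(\mu^2)$ is not an irreducible quartic form a thin set. For infinitely many primes $p$, the reduction of a thin set omits a fixed positive proportion of the residue classes modulo $p$ [18, §3.6]. We may thus fix a prime $p_1\notin S'$ and a unit class modulo $p_1$ on which $G_b(\mu^2)$ is always an irreducible quartic.

We claim that there is a totally positive $b\in E^\times$ in this class, close to $B_p$ for $p\in S'$, with the following property. Outside $S'$ it is a unit, except at finitely many primes $\mathfrak p$ of degree one, lying over distinct rational primes, at each of which
$$v_{\mathfrak p}(b)=1\text{ and }a\Delta\text{ is a local square,}\quad\text{or}\quad v_{\mathfrak p}(b)=-1\text{ and }a\text{ is a local square.} \tag{5.4}$$

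Work in one field factor $E_1$ of $E$. The conditions at $S'$, $p_1$ and infinity can be met provided that the part of the ideal $(b)$ prime to $S'$ lies in a prescribed ray class. By Chebotarev's theorem, the ray classes containing infinitely many primes of degree one split in $E_1(\sqrt{a\Delta})$ form a subgroup of index at most $2$. The same holds for $E_1(\sqrt a)$. These two extensions are distinct by **(H)** i), so the product of the two subgroups is the whole ray class group. Every class thus contains an ideal $\mathfrak p_1\mathfrak p_2^{-1}$ of the required kind, and the claim follows. We call the rational primes occurring in (5.4) *special*.

*Step 2: an auxiliary Châtelet surface.* Consider the smooth affine surface
$$H_b(z)=G_b(\mu^2). \tag{5.5}$$
It has points over every completion of $\mathbb Q$.

* At $p\in S'$, the implicit function theorem gives a point with $\mu=1$ and $\xi(b,z)\in V_p$.
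* Over $\mathbb R$, the form $H_b$ is indefinite, since $\operatorname{Nm}b>0$.
* At a special prime, take $\mu=1$ and write $E_p=\mathbb Q_p^2$, with $\mathfrak p$ the first factor. The choice $z_2=0$ gives $x=\xi(b_2,0)\in\mathbb Z_p$ in the second factor. The remaining equation $az_1^2=b_1^2-2b_1(x-c_1)+\Delta_1$ is soluble by (5.4).
* At any other prime, $b$ is a unit. If $\operatorname{Nm}b$ is a square modulo $p$, then $H_b$ is isotropic. If not, then $\lambda(b)$ is a unit, so $G_b(\mu^2)$ is a unit for some $\mu$, and $H_b$ represents it.

By [5, Theorem 8.11], a Châtelet surface with irreducible quartic satisfies the Hasse principle and weak approximation. If $H_b$ is isotropic over $\mathbb Q$, the surface is rational and the same conclusion is clear. So (5.5) has a rational point such that $\mu\ne0$, $\mu$ is a unit at the special primes, and $\xi(b\mu^2,z)\in V_p$ for $p\in S'$.

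*Step 3: adjustment of $z$.* Fix this $\mu$ and put $B=b\mu^2$. Then (5.5) is a smooth conic $\Gamma$ in $z$ with a rational point.

Let $p\notin S'$ and $v_p(\mu)=0$. Then $B$ is a unit at some $\mathfrak p\mid p$. So, for every $z\in\Gamma(\mathbb Q)$, the valuation $v_p(\xi(B,z))$ is non-negative or equal to $2v_{\mathfrak p}(z)$.

Let $p\notin S'$ and $v_p(\mu)\ne0$. For each $\mathfrak p\mid p$, both $v_{\mathfrak p}(B)$ and $v_{\mathfrak p}(B^2+\Delta)$ are even. We seek $z\in\Gamma(\mathbb Q_p)$ and $\mathfrak p\mid p$ with
$$v_{\mathfrak p}(B^2+\Delta-az^2)=\min\{v_{\mathfrak p}(B^2+\Delta),\,2v_{\mathfrak p}(z)\}. \tag{5.6}$$
Near such a point, $v_p(\xi(B,z))$ is non-negative or even.

If $H_b$ is isotropic over $\mathbb Q_p$, then $\Gamma(\mathbb Q_p)$ is unbounded, and any sufficiently large $z$ will do. Otherwise write a point as $z=p^jw$ with $w\in\mathcal O_p\smallsetminus p\mathcal O_p$. By (5.3), the elements of norm $1$ move $w$ modulo $p$ through the $p+1$ points of a smooth conic. So $w$ takes at least $(p+1)/2\geqslant6$ values modulo a given $\mathfrak p$. At most three of these are zero or violate (5.6).

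Finally, $\Gamma(\mathbb R)$ is unbounded. Weak approximation on $\Gamma$ now gives $z$ such that $x_0=\xi(B,z)$ has all the required properties. $\square$

### 5.3. Construction of a datum

Let $p_0\notin S$ be a prime that is congruent to $1$ modulo $M_0$ and splits completely in $M$. Take $x_0$ as in Lemma 5.1, with $|x_0|$ large, and write $x_0=u_0/v_0$ in lowest terms with $v_0>0$.

**Lemma 5.2.** *There are $b\in E^\times$ and $z_0\in E$ with $\xi(v_0b,z_0)=x_0$ such that:*

a) *$\operatorname{Nm}b$ is positive and is a quadratic non-residue modulo $p_0$;*

b) *at each $p\mid v_0$, the element $z_0$ is integral and $b$, $\lambda(b)$, $\lambda(z_0)$ are units;*

c) *the number $\Theta=\lambda(v_0b+c)^2-a\lambda(z_0)^2-\lambda(c)^2$ has odd valuation at some prime outside $S$.*

*Proof.* With $x=x_0$ and $B=v_0b$, equation (5.1) is a smooth conic over $E$ in $(b,z)$, and it has an $E$-point. By weak approximation, it suffices to satisfy the conditions locally.

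At each real place of $E$, take $z=0$. Since $|x_0|$ is large, there is a solution with $b$ of the sign of $x_0$. This gives $\operatorname{Nm}b>0$, a condition that is automatic if $E$ is imaginary.

Let $p\mid v_0$. The expression $\operatorname{Nm}(\Delta-az^2)\,\lambda(\Delta-az^2)\,\lambda(z)$ is a polynomial of degree $7<p$ in the two coordinates of $z$, and it is nonzero modulo $p$. Choose $z\in\mathcal O_p$ making it a unit. Hensel's lemma gives a solution of (5.1) with
$$b\equiv(\Delta-az^2)/(2u_0)\pmod p,$$
and b) follows.

At $p_0$ we have $\mathcal O_{p_0}=\mathbb Z_{p_0}^2$. Choose $z_1$ with $\Delta_1-az_1^2$ a unit. The polynomial $\Delta_2-az_2^2$ takes nonzero values of each quadratic character at least $(p_0-3)/2$ times. So we can choose $z_2\not\equiv z_1$ such that the two values have opposite characters. This secures both a) and b) at $p_0$.

For c), take a further prime $p\notin S$ that splits completely in $M$, does not divide $v_0$, and at which $g(x_0)=(g_1,g_2)$ is a unit. With $y=x_0-c-v_0b$, we have
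$$\Theta=\lambda(y+z\sqrt a)\,\lambda(y-z\sqrt a)-\lambda(c)^2.$$
The local point given by $y+z\sqrt a=(p^{-1},1)$ and $y-z\sqrt a=(pg_1,g_2)$ has $v_p(\Theta)=-1$. $\square$

From now on, $b$ denotes the element given by Lemma 5.2. We cut the surface (5.2) with the plane $z=z_0+tb$, where $t$ is a scalar. The section passes through $(s,t)=(v_0,0)$, and it has equation
$$s^2-at^2=2\alpha s-2a\beta t+v_0(v_0-2\alpha),\qquad\alpha=-\frac{\lambda(c)}{\lambda(b)},\quad\beta=-\frac{\lambda(z_0)}{\lambda(b)}. \tag{5.7}$$
For any integer $k\geqslant1$, it is parametrised by
$$s=\frac{Q(u,v)}{N(u,v)},\qquad t=\frac{P(u,v)}{N(u,v)}, \tag{5.8}$$
where $N=u^2-ak^2v^2$ and
$$Q=v_0u^2-2a\beta k\,uv+a(v_0-2\alpha)k^2v^2,\qquad P=2(v_0-\alpha)k\,uv-2a\beta k^2v^2.$$
The discriminant of $Q$ is
$$D=4k^2\big(a^2\beta^2-av_0(v_0-2\alpha)\big)=-4ak^2\,\Theta/\lambda(b)^2. \tag{5.9}$$

Choose $k$ to be a multiple of $2a$ whose prime factors are the primes of $S$ together with those at which $z_0$ is not integral or one of $b,\lambda(b)$ is not a unit. By Lemma 5.2 b), $k$ is prime to $v_0$. The point (5.8) depends only on $kv/u$, and equals $(v_0,0)$ when this ratio vanishes. So, taking the exponents in $k$ large enough, we may arrange the following for every $p\mid k$.

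* The form $Q$ has $p$-integral coefficients, and $Q\equiv v_0u^2\pmod p$.
* If $u\in\mathbb Z_p^\times$ and $v\in\mathbb Z_p$, then $\xi(sb,z_0+tb)\in U_p$.

At $p\nmid k$, the numbers $\alpha$ and $\beta$ are integral. Hence $Q$ is an integral form.

Let $K=\mathbb Q(\sqrt{\operatorname{Nm}b})$. It is a real quadratic field by Lemma 5.2 a). Let $\varepsilon>1$ be a unit of $K$ of norm $1$. Then $(K,\varepsilon,k,Q)$ is a datum:

* the leading coefficient $v_0$ is a square, and is prime to the middle coefficient by Lemma 5.2 b);
* $\sqrt D\notin M$, by (5.9) and Lemma 5.2 c);
* $p_0$ is inert in $K$, and $D\equiv(2a\beta k)^2\not\equiv0\pmod{p_0}$.

Given finitely many data constructed in this way, we may repeat the construction with a prime $p_0$ that splits in all their fields. The new field is then different from the earlier ones. We thus obtain an infinite sequence of data with distinct fields.

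### 5.4. End of the proof of Theorem 2.1

Apply Theorem 2.2 to this sequence, and keep the notation of Section 5.3 for the datum it selects. We obtain $u,v$ and primes $\ell_i$. Define $s,t$ by (5.8), and put $z=z_0+tb$.

**Lemma 5.3.** *We have $\xi(sb,z)\in U_p$ for every $p\nmid Q(u,v)$.*

*Proof.* If $p\mid k$, then $u$ is a unit at $p$, and the assertion follows from the choice of $k$. If $p\nmid k$, write
$$\xi(sb,z)=c+\frac{(s^2-at^2)b-2atz_0+(\Delta-az_0^2)/b}{2s}.$$
By (5.7), this is a linear combination of $1$, $t/s=P/Q$ and $1/s=N/Q$ with $p$-integral coefficients. $\square$

Let $K$ act on $E$ by letting $\sqrt{\operatorname{Nm}b}$ act as $J$. For $p\nmid k$ we have $\mathcal O_K\otimes\mathbb Z_p=\mathbb Z_p[J]$, and this ring preserves $\mathcal O_p$. For $\nu\in\mathbb Z$, put
$$z^{(\nu)}=\varepsilon^{2\nu}z,\qquad x^{(\nu)}=\xi(sb,z^{(\nu)}).$$
By (5.2) and (5.3), $x^{(\nu)}$ is rational, so $g(x^{(\nu)})\in\mathcal N(E)$. We distinguish three kinds of primes.

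*Primes $p\nmid kN(u,v)Q(u,v)$.* Here $sb$ is a unit and $z^{(\nu)}$ is integral. So $x^{(\nu)}\in\mathbb Z_p$ for all $\nu$.

*Primes $p\mid kN(u,v)$.* These do not divide $Q(u,v)$, so $x^{(0)}\in U_p$ by Lemma 5.3. Moreover, $\varepsilon^{(p^2-1)p^j}$ tends to $1$ in $\mathcal O_K\otimes\mathbb Z_p$ as $j\to\infty$. Hence $x^{(\nu)}\in U_p$ for all these $p$ whenever $\nu$ is a multiple of
$$\nu^*=\prod_{p\mid kN(u,v)}(p^2-1)p^j,$$
with $j$ large enough.

*The primes $\ell_i$.* Let $\ell=\ell_i$. Then $v_\ell(s)=1$ and $z\in\mathcal O_\ell$, and (5.2) gives
$$H_b(z)\equiv\lambda(\Delta/b)\pmod\ell.$$
Since $\ell$ splits completely in $M$, there is a unit $z^*\in\mathcal O_\ell$ with $a(z^*)^2=\Delta$. It satisfies $H_b(z^*)=\lambda(\Delta/b)$.

Since $\ell$ is inert in $K$, the space $\mathcal O_\ell/\ell\mathcal O_\ell$ is a line over $\mathcal O_K/\ell\mathcal O_K=\mathbb F_{\ell^2}$, and $H_b$ is anisotropic on it. It follows that $z\not\equiv0$. By (5.3), we have $z^*\equiv\eta z$ for some $\eta\in\mathbb F_{\ell^2}$ of norm $1$.

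The elements of norm $1$ form a cyclic group of order $\ell+1$, which is twice an odd number. By Theorem 2.2 b), this group is $\{\pm1\}\times\langle\varepsilon^2\rangle$. So there is $\nu_i$ such that $z^{(\nu)}\equiv\pm z^*\pmod\ell$ whenever $\nu\equiv\nu_i\pmod{(\ell+1)/2}$. For such $\nu$, the numerator $s^2b^2-a(z^{(\nu)})^2+\Delta$ is divisible by $\ell$, and therefore $x^{(\nu)}\in\mathbb Z_\ell$.

By Theorem 2.2 c), the moduli $\nu^*$ and $(\ell_i+1)/2$ are pairwise coprime. So all these conditions hold for every $\nu$ in some arithmetic progression. For these $\nu$, the number $x^{(\nu)}$ is an integer lying in every $U_p$.

The $z^{(\nu)}$ are distinct because $z\ne0$, and $x^{(\nu)}$ determines $(z^{(\nu)})^2$. We therefore obtain infinitely many integers. This proves Theorem 2.1. $\square$

## 6. Proof of Theorem 1.1 and its corollaries

**Lemma 6.1.** *Assume* **(H)** *and $f\in\mathbb Z[x]$.*

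a) *If $p\nmid2a$, there is $x\in\mathbb Z_p$ with $g(x)\in\mathcal N(E_p)$.*

b) *If $E_p$ is a field and $x\in\mathbb Q_p$, then $g(x)\in\mathcal N(E_p)$ if and only if $f(x)\in\mathcal N(\mathbb Q_p)$.*

*Proof.* For a), it suffices that $g(x)$ have even valuation at each prime above $p$. If $f(x)$ is a unit for some $x\in\mathbb Z_p$, we are done. Otherwise $p=3$ and $f$ vanishes on $\mathbb F_3$. Being of degree $4$, it then has a simple root modulo $3$, which lifts to $\mathbb Z_3$. Since $g$ and $g'$ are coprime, this forces $E_3=\mathbb Q_3^2$. Near this root we choose $x$ with $v_3(f(x))=2$. The two components of $g(x)$ then have valuations $2$ and $0$.

Assertion b) is the formula $(a,w)_{E_p}=(a,\operatorname{Nm}w)_{\mathbb Q_p}$ for Hilbert symbols. $\square$

*Proof of Theorem 1.1.* Clearly ii) implies i). Conversely, let $E$ be the quadratic subfield, and let $g$ be the minimal polynomial over $E$ of a root of $f$. Then $f=gg'$ and **(H)** holds. By Lemma 6.1 and i), the local hypotheses of Theorem 2.1 are satisfied. Finally, $g(n)\in\mathcal N(E)$ implies $f(n)\in\mathcal N(\mathbb Q)$, on taking norms.

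The last assertion follows from two facts. The polynomial $f$ has no root in $\mathbb Q_2$, since $2$ does not split in $E$. Also, an integer that is a sum of two rational squares is a sum of two integer squares. $\square$

*Proof of Corollary 1.2.* Apply Theorem 2.1 and Lemma 6.1 a) with $E=\mathbb Q\times\mathbb Q$ and $g=(f_1,f_2)$. $\square$

*Proof of Corollary 1.3.* Take $a=-1$ and $f=x^4+n$. The group $\mathcal N(\mathbb Q_2)$ consists of the numbers $2^jw$ with $w\in1+4\mathbb Z_2$. For $x\in\mathbb Z_2$ even we have $16\mid x^4$, while for $x$ odd, $x^4$ takes every value in $1+16\mathbb Z_2$.

It follows that there is no $2$-adic solution if $n\equiv6\pmod8$ or $n\equiv11\pmod{16}$. In every other case $f$ takes a value in $\mathcal N(\mathbb Q_2)$:

* if $n\equiv1\pmod4$ or $n\equiv2\pmod8$, take $x=0$;
* if $4\mid n$, take $x=1$;
* if $n\equiv3,7,15\pmod{16}$, solve $f(x)=4,8,16$ respectively.

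If $n=4k^4$ or $n=-k^4$ with $k\in\mathbb Z$, a representation is obvious. Otherwise **(H)** holds for $E=\mathbb Q[T]/(T^2+n)$ and $g=x^2-T$. If $-n$ is not a square in $\mathbb Q_2$, then Lemma 6.1 and Theorem 2.1 finish the proof.

Suppose now that $-n=\rho^2$ with $\rho\in\mathbb Z_2$. We need $x\in\mathbb Z_2$ with both $x^2\pm\rho\in\mathcal N(\mathbb Q_2)$. The hypothesis on $n$ excludes $\rho\equiv2\pmod4$ and $\rho\equiv\pm3\pmod8$. If $4\mid\rho$, take $x=1$. In the remaining case we may assume $\rho\equiv1\pmod8$, and we take $x^2=\rho+8$. The two values are then $8$ and $2(\rho+4)$, which both lie in $\mathcal N(\mathbb Q_2)$. Theorem 2.1 again applies. $\square$
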